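\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Q}{\mathcal Q}
\newcommand{\bd}{\mathbf d}
\newcommand{\bq}{\mathbf q}
\DeclareMathOperator{\li}{li}

\title{A simple proof of Yan's theorem on\\ Romanoff type representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix positive integers $r_1,\ldots,r_t$, and let $r(n)$ count the integers
$a=2^{k_1^{r_1}}+\cdots+2^{k_t^{r_t}}$ for which $n-a$ is an odd prime.
Yan showed that when $r_1^{-1}+\cdots+r_t^{-1}=1$, the inequality $r(n)\ge m$
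holds on a set of positive lower density, whatever the value of $m$.
We give a simpler proof, in which a disjoint union takes the place of all
moment estimates. It relies only on Mertens' estimates, the fundamental lemma
of the sieve and the Bombieri--Vinogradov theorem.
\end{abstract}

\section{Introduction}

We write $\N$ for the positive integers and $\PP$ for the odd primes.
Given $r_1,\ldots,r_t\in\N$, put
\[
 \A=\left\{2^{k_1^{r_1}}+\cdots+2^{k_t^{r_t}}:k_1,\ldots,k_t\in\N\right\},
 \qquad \sigma=\frac1{r_1}+\cdots+\frac1{r_t},
\]
and $r(n)=|\{a\in\A:n-a\in\PP\}|$.

In 1934, Romanoff~\cite{Romanoff} showed that a positive proportion of the
integers can be written as $p+2^k$ with $p$ prime. In 1950,
Erd\H{o}s~\cite{Erdos} found integers with arbitrarily many such
representations. Ding~\cite{Ding} obtained the analogue of Romanoff's theorem
for $p+2^{a^2}+2^{b^2}$, and Chen and Xu~\cite{ChenXu} obtained it for
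$\PP+\A$ whenever $\sigma\ge1$.

Chen then showed that, for $\sigma>1$ and any $m$, the inequality $r(n)\ge m$
holds on a set of positive lower density. He conjectured the same for
$\sigma=1$ and $m=2$; see \cite[Section~1]{Yan} for an account of this work.
Recently, Yan~\cite[Theorem~1.1]{Yan} settled the case $\sigma=1$ for all $m$.
The purpose of this paper is to give a simpler proof of Yan's theorem. The
argument covers $\sigma>1$ at no extra cost.

\begin{theorem}\label{thm:main}
Suppose that $\sigma\ge1$, and let $m\in\N$. Then the positive odd integers
$n$ with $r(n)\ge m$ form a set of positive lower asymptotic density.
\end{theorem}

As $\PP+\A$ has $O(x(\log x)^{\sigma-1})$ elements up to $x$, we also recover
\cite[Corollary~1.2]{Yan}.

\begin{corollary}
For each $m\in\N$, the condition $\sigma\ge1$ is necessary and sufficient for
$\{n\in\N:r(n)\ge m\}$ to have positive lower asymptotic density.
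\end{corollary}

We start as Yan does. Each admissible $k$-element subset $H$ of a finite set
$\B\subseteq\A$ yields many $n$ such that the numbers $n-a$ $(a\in H)$ have no
small prime factor and $m$ of them are prime. Different sets $H$ may yield the
same $n$. Yan controls this overlap by the Cauchy--Schwarz inequality and a
moment of order $2k$, whose estimation depends on a bound of Ding and
Li~\cite{DingLi} for products over the prime divisors of differences in $\A$.

We remove the overlap instead. If $\B$ has only about $\varepsilon\log X$
elements, then for at least half of these $n$, every other difference $n-b$
$(b\in\B\setminus H)$ has a small prime factor. Such an $n$ determines $H$, so
the contributions of the sets $H$ simply add up. This device is taken from
Maynard's work on consecutive primes \cite[proof of Theorem~3.3]{Dense}.
It requires only that $\B$ is not concentrated in one residue class modulo a
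typical \emph{prime}, and we prove this directly in Lemma~\ref{lem:B}.

The primes are supplied by Lemma~\ref{lem:cluster}, a form of the Maynard--Tao
theorem. This statement is not new: it is implicit in
\cite[proof of Theorem~3.1]{Dense}, which is Yan's source. For a reader who
grants it, our whole argument is Lemma~\ref{lem:B}, the standard sieve bound
\eqref{eq:upper} and Section~\ref{sec:main}. We nevertheless include a short
proof, so that no result of \cite{DingLi,Dense,Yan} is assumed. Once the primes
below $X^\rho$ are sifted out, the sieve weights are bounded and can be
evaluated by orthogonality.

\section{Preliminary lemmas}

The letters $p,p'$ are reserved for primes, $\gamma$ is Euler's constant, and
$\omega(h)$ is the number of distinct prime factors of $h$. We quote two
textbook results, the fundamental lemma of the sieve and the
Bombieri--Vinogradov theorem. Put $P(z)=\prod_{p<z}p$.

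\begin{lemma}[{\cite[Lemma~6.8 and Theorem~6.9]{FI}}]\label{lem:FL}
Let $k\in\N$, $z\ge2$, $s\ge9k+1$ and $L>0$. Let $g$ be multiplicative, with
$0\le g(p)\le\min\{k,p-1\}/p$. Suppose that, for each $h\mid P(z)$, exactly
$g(h)L+E_h$ terms of a finite sequence of integers are divisible by $h$. Then
the number of terms coprime to $P(z)$ is
\[
 \bigl(1+O_k(e^{-s})\bigr)L\prod_{p<z}(1-g(p))
 +O\Bigl(\sum_{h\mid P(z),\ h\le z^s}|E_h|\Bigr).
\]
\end{lemma}

\begin{lemma}[{\cite[Lemma~3.5]{HR}}]\label{lem:BV}
For every $k\in\N$ and $X\ge2$,
\[
 \sum_{v\le X^{2/5}}\mu(v)^2k^{\omega(v)}\max_{2\le x\le2X}\,\max_{(b,v)=1}
 \left|\pi(x;v,b)-\frac{\li x}{\varphi(v)}\right|
 \ll_k\frac{X}{(\log X)^{k+1}}.
\]
\end{lemma}

The next lemma contains all that we need to know about $\A$. In its proof, the
disjoint ranges of exponents come from \cite[Lemma~1]{DingLi}, the splitting of
the primes at $\log Y$ from \cite{ELP}, and the determinant is a familiar tool
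for polynomial congruences (compare \cite{KS}).

\begin{lemma}\label{lem:B}
Suppose that $\sigma\ge1$. For all large $Y$ there is a set
$\B\subseteq\A\cap[1,Y]$ with $|\B|\asymp\log Y$ such that, for every nonempty
$H\subseteq\B$,
\[
 \sum_{b\in\B\setminus H}\frac{\Delta_b}{\varphi(\Delta_b)}\ll|H|\log Y,
 \qquad\text{where }\ \Delta_b=\prod_{a\in H}|b-a|.
\]
The implied constants depend only on $r_1,\ldots,r_t$.
\end{lemma}

\begin{proof}
Put $N=(\log Y)^{1/\sigma}/t$ and $I_i=\{u\in\N:(i-1)N<u^{r_i}\le iN\}$. Let
$\B$ consist of the sums $2^{k_1^{r_1}}+\cdots+2^{k_t^{r_t}}$ with
$k_i\in I_i$. They are at most $t2^{\log Y}\le Y$ and have distinct binary
expansions, so $|\B|=\prod_i|I_i|\asymp N^\sigma\asymp\log Y$.

Let $f(h)=\sum_{p\mid h}(\log p)/p$. Expand
$h/\varphi(h)=\prod_{p\mid h}(1+\frac1{p-1})$ and group the terms by their
largest prime. Mertens' estimate gives
\[
 \frac h{\varphi(h)}\le1+\sum_{p\mid h}\frac1{p-1}
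 \prod_{p'<p}\Bigl(1+\frac1{p'-1}\Bigr)\ll1+f(h).
\]
Since $f(\Delta_b)\le\sum_{a\in H}f(|b-a|)$, it is enough to show that, for
each $a\in\B$,
\begin{equation}\label{eq:f}
 \frac1{|\B|}\sum_{b\in\B\setminus\{a\}}f(|b-a|)\ll1.
\end{equation}

Put $\ell=r_1$ and $\delta=\ell^{-2}$. Let $p$ be odd, and let $e_p$ be the
order of $2$ modulo $p$. When $k_2,\ldots,k_t$ are fixed, the congruence
$b\equiv a\pmod p$ confines $k_1^\ell$ to at most one class modulo $e_p$.
Suppose that $u_0<\cdots<u_\ell$ are solutions for $k_1$. Modulo $e_p$, the
last column of the Vandermonde matrix $(u_i^j)_{0\le i,j\le\ell}$ is a multiple
of the first. Hence $e_p$ divides $\prod_{i<j}(u_j-u_i)$, which forces
$u_\ell-u_0\ge e_p^\delta$. So $I_1$ contains at most
$\ell(|I_1|e_p^{-\delta}+1)$ solutions, and the proportion of $b\in\B$ with
$p\mid b-a$ is $O(e_p^{-\delta}+1/|I_1|)$.

The prime $2$ and the primes $p>\log Y$ contribute $O(1)$ to $f(h)$ when
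$1\le h\le Y$. The left side of \eqref{eq:f} is therefore
\[
 \ll1+\frac{\log\log Y}{|I_1|}+\sum_{p>2}\frac{\log p}{p\,e_p^{\delta}}.
\]
The middle term tends to zero. In the series, the primes with $e_p>p^{1/3}$
contribute at most $\sum_pp^{-1-\delta/3}\log p<\infty$, and the others at most
\[
 \sum_{j\ge1}\frac1{j^3}\sum_{p\mid2^j-1}\log p
 \le\sum_{j\ge1}\frac1{j^2}<\infty.\qedhere
\]
\end{proof}

From now on $\rho\in(0,1)$ is fixed, $X$ is large in terms of all fixed
parameters, and $z=X^\rho$. Call an integer \emph{rough} if it is coprime to
$P(z)$. For a set $H$ of $k$ integers, let $\nu_p$ be the number of classes
that it occupies modulo $p$, and put
\[
 S(H)=\{X<n\le2X:n-a\text{ is rough for all }a\in H\},\qquad
 V(H)=\prod_{p<z}\Bigl(1-\frac{\nu_p}p\Bigr).
\]
We say that $H$ is \emph{admissible} if $\nu_p<p$ for all $p$. In that case
\begin{equation}\label{eq:V}
 V(H)\ge\prod_{p\le k}\frac1p\prod_{k<p<z}\Bigl(1-\frac kp\Bigr)
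 \gg_k(\log X)^{-k}.
\end{equation}
If $\rho\le1/(50k)$, then Lemma~\ref{lem:FL}, applied to the sequence
$\prod_{a\in H}(n-a)$ with $L=X$, $g(p)=\nu_p/p$, $|E_h|\le h$ and
$z^s=X^{1/5}$, gives
\begin{equation}\label{eq:upper}
 |S(H)|\ll_kXV(H).
\end{equation}
This also holds for inadmissible $H$, since $S(H)$ is then empty.

Let $\Q$ be the set of squarefree rough integers in $[1,X]$. Each $q\in\Q$ has
$\omega(q)\le1/\rho$, so $\varphi(q)\sim q$ uniformly as $X\to\infty$. Put
$G(x)=\sum_{q\in\Q,\,q\le x}1/\varphi(q)$. For $z\le x\le X$ we have
\[
 \prod_{p<z}\Bigl(1-\frac1p\Bigr)\sum_{u\le x}\frac1u\le G(x)
 \le\prod_{z\le p\le x}\Bigl(1-\frac1p\Bigr)^{-1};
\]
for the first inequality, sort the integers $u$ by the product of their
distinct prime factors $p\ge z$. As $e^{-\gamma}>1/2$, Mertens' estimate yields
\begin{equation}\label{eq:G}
 \frac{\log x}{2\log z}\le G(x)\le\frac{3\log x}{2\log z}
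 \qquad(z\le x\le X).
\end{equation}
For $q\in\Q$, define the normalized Ramanujan sum
\[
 \psi_q(n)=\prod_{p\mid q}\frac{1-p\mathbf1_{p\mid n}}{p-1}
 =\frac1{\varphi(q)}\sum_{d\mid(q,n)}\mu(d)d.
\]
The factor at $p$ has mean $0$ and mean square $1/(p-1)$. By the Chinese
remainder theorem, the $\psi_q$ are orthogonal on the integers, with mean
squares $1/\varphi(q)$. We show that this orthogonality survives on $S(H)$,
even if one of the differences is required to be prime.

\begin{lemma}\label{lem:orth}
Let $k\ge2$ and $\rho\le1/(100k)$, and let $H=\{a_1,\ldots,a_k\}\subseteq[1,z]$
be an admissible set of $k$ integers. Consider either of the following cases:
\begin{itemize}
\item[\rm(i)] $S=S(H)$, \ $M=XV(H)$, \ $l=k$;
\item[\rm(ii)] $S=\{n\in S(H):n-a_k\in\PP\}$, \ $M=e^\gamma\rho XV(H)$, \ $l=k-1$.
\end{itemize}
If $X\ge X_0(k,\rho)$ and $c:\Q^l\to[-1,1]$ is supported on
$q_1\cdots q_l\le X^{1/10}$, then
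\[
 \frac1M\sum_{n\in S}
 \Bigl(\sum_{\bq}c(\bq)\prod_{i=1}^l\psi_{q_i}(n-a_i)\Bigr)^2
 =\sum_{\bq}\frac{c(\bq)^2}{\varphi(q_1)\cdots\varphi(q_l)}+O_k(\rho^2).
\]
\end{lemma}

\begin{proof}
For $\bd\in\Q^l$ write $d=d_1\cdots d_l$. Expand
$\sum_{\bq}c(\bq)\prod_i\psi_{q_i}(n_i)$ as a sum over divisors $d_i\mid n_i$.
Each coefficient is at most $\prod_i(G(X)d_i/\varphi(d_i))\ll_k\rho^{-k}$ in
absolute value. On squaring we obtain, for all integers $n_1,\ldots,n_l$,
\begin{equation}\label{eq:beta}
 \Bigl(\sum_{\bq}c(\bq)\prod_{i}\psi_{q_i}(n_i)\Bigr)^2
 =\sum_{\substack{\bd\in\Q^l\\ d_i\mid n_i\ \forall i}}\beta(\bd),
 \qquad
 \beta(\bd)\ll_k\rho^{-2k}\prod_i3^{\omega(d_i)},
\end{equation}
where $\beta$ is supported on $d\le X^{1/5}$. In particular,
\begin{equation}\label{eq:norm}
 \beta(\bd)\ll_{k,\rho}1,\qquad
 \sum_{\bd}\frac{|\beta(\bd)|}d
 \ll_k\rho^{-2k}\prod_{z\le p\le X}\Bigl(1+\frac3p\Bigr)^k\ll_k\rho^{-5k}.
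\end{equation}
Averaging \eqref{eq:beta} over each $n_i$ separately shows that the main term
in the lemma equals $\sum_{\bd}\beta(\bd)/d$. The left side in the lemma equals
$\sum_{\bd}\beta(\bd)N(\bd)/M$, where $N(\bd)$ counts the $n\in S$ with
$d_i\mid n-a_i$ for all $i\le l$. It remains to compare $N(\bd)/M$ with $1/d$.

If two of the $d_i$ have a common prime factor, then $N(\bd)=0$, because
$0<|a_i-a_j|<z$ for $i\ne j$. These $\bd$ contribute
$\ll_{k,\rho}G(X)^l\sum_{p\ge z}p^{-2}=o(1)$ to the main term.

For the other $\bd$, the divisibility conditions put $n$ in one class modulo
$d$, and $d$ is coprime to $P(z)$. We sift the corresponding values of
$\prod_{a\in H}(n-a)$ by Lemma~\ref{lem:FL}, with $z^s=X^{1/5}$.

In case (i), take $L=X/d$ and $g(p)=\nu_p/p$. Then $|E_h|\le h$, and the sum of
$|E_h|$ over all $\bd$ and $h$ is $O_{k,\rho}(X^{3/5})$.

In case (ii), the prime $n-a_k$ lies in a reduced class modulo $d$, again
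because $0<|a_i-a_k|<z$, and it has to avoid $\nu_p-1$ reduced classes modulo
each $p<z$. So we take
\[
 L=\frac{\li(2X-a_k)-\li(X-a_k)}{\varphi(d)}\sim\frac X{d\log X},
 \qquad g(p)=\frac{\nu_p-1}{p-1}.
\]
Here $\prod_{p<z}(1-g(p))=V(H)\prod_{p<z}(1-1/p)^{-1}\sim e^\gamma V(H)\log z$.
The remainder $E_h$ comes from at most $k^{\omega(h)}$ reduced classes to the
squarefree modulus $dh\le X^{2/5}$, and each modulus arises from
$O_{k,\rho}(1)$ pairs $(\bd,h)$. By Lemma~\ref{lem:BV}, the sum of $|E_h|$ over
all $\bd$ and $h$ is $O_{k,\rho}(X/(\log X)^{k+1})$.

In both cases, recalling \eqref{eq:V}, we have
\[
 N(\bd)=\frac Md\bigl(1+O_k(e^{-1/(5\rho)})+o(1)\bigr)+E(\bd),
 \qquad\sum_{\bd}|E(\bd)|=o(M),
\]
uniformly in $H$. By \eqref{eq:norm}, the error in the lemma is
$O_k(\rho^{-5k}e^{-1/(5\rho)})+o(1)$, which is $O_k(\rho^2)$ for large $X$.
\end{proof}

The weights below are those of Maynard and Tao \cite{Small,Polymath}, with a
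step function in place of their smooth one. The preliminary use of the
fundamental lemma is as in \cite[Chapter~28]{Kou}. Truncated products of the
$\psi_q$ also occur in recent work on large gaps; see \cite{Radomskii} and the
references there.

\begin{lemma}\label{lem:cluster}
For each $m\in\N$ there are $k\in\N$, $0<\rho\le1/(100k)$ and $c_0>0$ with the
following property. If $X\ge X_0(m)$ and $H\subseteq[1,z]$ is an admissible set
of $k$ integers, then at least $c_0XV(H)$ integers $n\in S(H)$ satisfy
\[
 r_H(n):=|\{a\in H:n-a\in\PP\}|\ge m.
\]
\end{lemma}

\begin{proof}
Let $J$ be an integer that is large in terms of $m$, and let
$\rho\le4^{-J}/100$ be small in terms of $J$. Put $k=\lfloor4^JJ^{-3/2}\rfloor$
and $R=X^{1/20}$. For $q\in\Q$ let
\[
 y(q)=4^j\quad\text{if }\ R^{4^{-j}}<q\le R^{4^{1-j}}\quad(1\le j\le J),
\]
and let $y(q)=0$ otherwise. By \eqref{eq:G}, the sum of $1/\varphi(q)$ over the
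$j$th range is $\asymp4^{-j}/\rho$. Thus, with absolute implied constants,
\begin{equation}\label{eq:A}
 A_1:=\sum_q\frac{y(q)}{\varphi(q)}\asymp\frac J\rho,\quad
 A_2:=\sum_q\frac{y(q)^2}{\varphi(q)}\asymp\frac{4^J}\rho,\quad
 A_3:=\sum_q\frac{y(q)^2\log q}{\varphi(q)\log R}\ll\frac J\rho.
\end{equation}
Write $H=\{a_1,\ldots,a_k\}$, and for $n\in S(H)$ define
\[
 w(n)=\Bigl(\sum_{q_1\cdots q_k\le R^2}\
 \prod_{i=1}^ky(q_i)\psi_{q_i}(n-a_i)\Bigr)^2.
\]
Each $n-a_i$ has $O_\rho(1)$ divisors in $\Q$, so $w(n)\ll_{J,\rho}1$ by
\eqref{eq:beta}. Case (i) of Lemma~\ref{lem:orth}, with the coefficients
rescaled, gives
\begin{equation}\label{eq:S1}
 \sum_{n\in S(H)}w(n)\le XV(H)\bigl(A_2^k+O_J(1)\bigr)\le2XV(H)A_2^k.
\end{equation}

If $n-a_k$ is prime, then $\psi_{q_k}(n-a_k)=1/\varphi(q_k)$. After summing
over $q_k$, the weight has the form required in case (ii), with coefficients
$c(\bq)\ll_J1/\rho$. Since $y$ vanishes above $R$, we have
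$c(\bq)=A_1y(q_1)\cdots y(q_{k-1})$ whenever $q_1\cdots q_{k-1}\le R$. The
indicator of this last condition is at least $1-\sum_{i<k}\log q_i/\log R$, so
\[
 \sum_{\bq}\frac{c(\bq)^2}{\varphi(q_1)\cdots\varphi(q_{k-1})}
 \ge A_1^2A_2^{k-1}\Bigl(1-\frac{kA_3}{A_2}\Bigr)\ge\frac12A_1^2A_2^{k-1},
\]
because $kA_3/A_2\ll J^{-1/2}$. After rescaling, the error in
Lemma~\ref{lem:orth} is $O_J(1)$, while $A_1,A_2\gg1/\rho$. As $e^\gamma>1$ and
$\rho$ is small, we get
\begin{equation}\label{eq:S2}
 \sum_{n\in S(H),\ n-a_k\in\PP}w(n)\ge\frac12\rho XV(H)A_1^2A_2^{k-1}.
\end{equation}
By symmetry the same holds for every $a_i$. Now \eqref{eq:A} shows that
$k\rho A_1^2/A_2\gg J^{1/2}$. For large $J$, it follows from \eqref{eq:S1} and
\eqref{eq:S2} that
\[
 \sum_{n\in S(H)}\bigl(r_H(n)-m\bigr)w(n)
 \ge XV(H)A_2^k\Bigl(\frac{k\rho A_1^2}{2A_2}-2m\Bigr)\ge XV(H).
\]
Every term on the left is $O_m(1)$, so $\gg_mXV(H)$ of them are positive.
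\end{proof}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $k$, $\rho$ and $c_0$ from Lemma~\ref{lem:cluster}. Let
$0<\varepsilon<\rho$ be a constant to be chosen below, and take $\B$ from
Lemma~\ref{lem:B} with $Y=X^\varepsilon$. For an admissible $k$-element set
$H\subseteq\B$, let $T(H)$ be the set of integers $n\in(X,2X]$ such that
\[
 r(n)\ge m\qquad\text{and}\qquad\{b\in\B:n-b\text{ is rough}\}=H.
\]
The second condition makes the sets $T(H)$ pairwise disjoint.

An integer counted in Lemma~\ref{lem:cluster} belongs to $T(H)$ unless it lies
in $S(H\cup\{b\})$ for some $b\in\B\setminus H$. If $p\nmid\Delta_b$, then $b$
occupies a new class modulo $p$, and $1-(\nu_p+1)/p\le(1-\nu_p/p)(1-1/p)$.
Hence
\[
 V(H\cup\{b\})\le V(H)\prod_{p<z,\ p\nmid\Delta_b}\Bigl(1-\frac1p\Bigr)
 \ll\frac{V(H)}{\log z}\cdot\frac{\Delta_b}{\varphi(\Delta_b)}.
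\]
By \eqref{eq:upper}, applied to sets of $k+1$ elements, and Lemma~\ref{lem:B},
\[
 \sum_{b\in\B\setminus H}|S(H\cup\{b\})|
 \ll XV(H)\frac{\log Y}{\log z}=\frac\varepsilon\rho XV(H),
\]
where the implied constant depends only on $k$ and $r_1,\ldots,r_t$. Fix
$\varepsilon$ so small that this sum is at most $c_0XV(H)/2$. Then
\eqref{eq:V} gives
\[
 |T(H)|\ge\frac{c_0}2XV(H)\gg\frac X{(\log X)^k}.
\]

Some class modulo $k!$ contains at least $|\B|/k!\gg\log X$ elements of $\B$.
Any $k$ of them form an admissible set, since $\nu_p=1$ for $p\le k$ and
$\nu_p\le k$ for $p>k$. We thus have $\gg(\log X)^k$ disjoint sets $T(H)$, and
so, for all large $X$,
\[
 |\{X<n\le2X:r(n)\ge m\}|\ge\sum_H|T(H)|\gg X.
\]
All these $n$ are odd, because the elements of $\A$ are even.
\end{proof}

\end{document}
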